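\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title{The threshold for large values of the Gowers-Host-Kra seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisner and Tao showed that a function $f$ bounded by $1$, on a compact abelian group or an ergodic system, is close to a polynomial phase of degree less than $k$ when its $U^k$ seminorm is close enough to $1$. We find the optimal form of this theorem. If $\|f\|_{U^k}^{2^k}=1-\delta$ with $\delta<(k+1)2^{-k}$, then $f$ has correlation $1-O(2^{-k}\delta)$ with such a phase, and the implied constant is absolute. For every $k\geq3$ there is a function of modulus one with $\delta=(k+1)2^{-k}$ which is orthogonal to all polynomial phases. This gives the exact threshold for polynomial correlation for all sufficiently large $k$.

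We also compute the optimal modulus of stability asymptotically in $k$, over the whole range of $\delta$; in particular the best constant above is $\pi^2/4+o(1)$. The same range and the same order of error are obtained under the critical $L^{2^k/(k+1)}$ normalisation, on locally compact abelian groups and on ergodic $\Z$-systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniformity seminorms and polynomial phases}

This paper concerns the quantitative relation between a very large Gowers norm and correlation with a polynomial. We begin with the definitions.

Let $\Gamma$ be a countable abelian group. A \emph{system} is a standard probability space $(X,\mu)$ with an ergodic measure-preserving action $(T^h)_{h\in\Gamma}$. We write $T^hf:=f\circ T^h$, $\Delta_h:=T^h-1$ and $e(t):=e^{2\pi it}$, and we use $\Av_h$ for the limit of averages along a F{\o}lner sequence in $\Gamma$. The \emph{Gowers-Host-Kra seminorms} \cite{gowers,hk} of $f\in L^\infty(X)$ are given by
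\begin{equation}\label{rec}
\|f\|_{U^1}:=\Big|\int f\,d\mu\Big|,\qquad \|f\|_{U^{k+1}}^{2^{k+1}}:=\Av_h\|(T^hf)\overline f\|_{U^k}^{2^k}.
\end{equation}
A measurable $P:X\to\R/\Z$ is a \emph{polynomial of degree $<k$} if $\Delta_{h_1}\cdots\Delta_{h_k}P=0$ almost everywhere for all $h_1,\dots,h_k\in\Gamma$. We set
$$\|f\|_{u^k}:=\sup_{\deg P<k}|\langle f,e(P)\rangle|,$$
so that $\|f\|_{u^k}\leq\|f\|_{U^k}\leq\|f\|_\infty$.

All groups in this paper are second countable. A compact abelian group $G$ becomes a system when a countable dense subgroup acts on it by translation. Since translation is continuous on $L^2(G)$, one recovers the usual Gowers norms and the usual polynomials on $G$. Thus statements about systems include all finite and compact abelian groups.

\subsection{The range of stability}

Eisner and Tao \cite[\S1.2]{et} proved, for compact abelian groups and ergodic $\Z$-systems, that if $\|f\|_\infty\le1$ and $\|f\|_{U^k}\geq1-\eps$ then $\|f\|_{u^k}\geq1-o(1)$ as $\eps\to0$ with $k$ fixed. They observed that their argument gives a polynomial rate, which they left unspecified. They also asked how far from $1$ the seminorm may be taken. For $k=3$ and totally ergodic systems they showed that a quadratic correlation exists once $\|f\|_{U^3}>2^{-1/8}\|f\|_2$, and they left open the cases of higher degree and of general ergodic systems \cite[\S1.4]{et}.

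Our main result gives the rate and the range together.

\begin{theorem}[$L^\infty$ near-extremisers]\label{main}
There is an absolute constant $C$ with the following property. Let $k\geq1$, let $X$ be a system, and let $\|f\|_\infty\leq1$ and $\|f\|_{U^k}^{2^k}=1-\delta$. If $\delta<(k+1)2^{-k}$, then
$$\|f\|_{u^k}\geq1-C2^{-k}\delta.$$
\end{theorem}

As $2^{-k}\delta\leq1-\|f\|_{U^k}$, in this range we have
$$1-\|f\|_{U^k}\leq1-\|f\|_{u^k}\leq C(1-\|f\|_{U^k}).$$
Moreover $\|f-e(P)\|_2^2=O(2^{-k}\delta)$ for a suitable $P$. Here and below, implied constants are absolute. At the endpoint of the range, all correlation can be lost.

\begin{theorem}[Sharpness]\label{sharp}
Let $k\geq3$.
\begin{enumerate}
\item There are an ergodic $\Z$-system and a function $f$ on it, with $|f|=1$ and $\|f\|_{U^k}^{2^k}=1-(k+1)2^{-k}$, which is orthogonal to $e(P)$ for every polynomial $P$.
\item For large $j$ there are functions $f_j$ on $\Z/2^j\Z$, with $|f_j|=1$ and the same $U^k$ norm, such that $\|f_j\|_{u^k}\to0$ as $j\to\infty$.
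\end{enumerate}
\end{theorem}

\begin{corollary}[Exact threshold]\label{threshold}
Let $k$ be sufficiently large. Among functions bounded by $1$ on ergodic $\Z$-systems and orthogonal to all $e(P)$ with $\deg P<k$, the largest value of $\|f\|_{U^k}$ is
$$\Big(1-\frac{k+1}{2^k}\Big)^{1/2^k}.$$
Any $f$ bounded by $1$ with a larger seminorm has $\|f\|_{u^k}=1-O(k4^{-k})$.
\end{corollary}

At $k=3$ this expression equals $2^{-1/8}$, the constant of Eisner and Tao.

We can be more precise about the rate. Let $\Omega_k(\delta)$ be the supremum of $1-\|f\|_{u^k}$ over all systems and all $f$ with $\|f\|_\infty\leq1$ and $\|f\|_{U^k}^{2^k}\geq1-\delta$. Define $\Psi:[0,\infty)\to[0,\infty)$ by
$$\Psi(s):=\arccos^2(1-s)\quad(0\leq s\leq2),\qquad\Psi(s+2):=\Psi(s)+\pi^2.$$

\begin{theorem}[Optimal modulus of stability]\label{modulus}
For large $k$, and uniformly in $0<\delta<(k+1)2^{-k}$,
$$\Omega_k(\delta)=\big(1+O(0.97^k)\big)\frac{\Psi(2^k\delta)}{2\cdot4^k},$$
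whereas $\Omega_k(\delta)=1$ for $\delta\geq(k+1)2^{-k}$. The same holds if the supremum is taken over finite abelian groups only.
\end{theorem}

We have $\Psi(s)\leq\pi^2s/2$, with equality at $s=2$. So the best constant in Theorem \ref{main} for a given $k$ tends to $\pi^2/4$ as $k\to\infty$.

\subsection{The critical exponent}

Now let $X$ be an ergodic $\Z$-system, or a locally compact abelian (LCA) group with Haar measure $\mu$. In the latter case $\Av_h$ in \eqref{rec} is replaced by $\int d\mu(h)$. One has $\|f\|_{U^k}\leq\|f\|_{p}$ for $p=p_k:=2^k/(k+1)$.

Following \cite{et}, a \emph{coset} in a group is a translate $H$ of a compact open subgroup. A coset in a $\Z$-system is a set $H$ such that $T^nH=H$ and $H,TH,\dots,T^{n-1}H$ partition $X$ for some $n$. Polynomials on $H$ are taken with respect to the subgroup, or to $T^n$. For $k\geq2$, Eisner and Tao showed that the extremisers of the above inequality are the multiples of $1_He(P)$ with $\deg P<k$, and that near-extremisers are close to these. Put
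$$[f]_k:=\sup_{H}\sup_{\deg P<k}\mu(H)^{1/p-1}\Big|\int_Hf\,e(-P)\,d\mu\Big|,$$
with $[f]_k:=0$ if there are no cosets.

\begin{theorem}[$L^{p_k}$ near-extremisers]\label{critical}
Let $k\geq2$, let $X$ be an LCA group or an ergodic $\Z$-system, and let $\|f\|_{p_k}\leq1$ and $\|f\|_{U^k}^{2^k}=1-\delta$. If $\delta<(k+1)2^{-k}$, then $[f]_k\geq1-O(2^{-k}\delta)$.
\end{theorem}

Closeness in $L^{p_k}$ to an extremiser follows from this by uniform convexity. The range is again optimal: the examples of Theorem \ref{sharp} have $[f]_k\leq2^{-1/p_k}$, so that $1-[f]_k$ is at least of order $\delta$.

\subsection{Earlier work and method}

Over $\mathbb F_2^n$, results of this kind go back to the tests of Blum, Luby and Rubinfeld \cite{blr} and of Alon et al.\ \cite{akklr}. For $\pm1$-valued functions there, Bhattacharyya et al.\ \cite{bkssz} proved stability whenever $\delta$ is below an absolute constant. Theorem \ref{sharp} shows that no such statement holds for complex-valued functions on general groups. The theorem of \cite{et} has been extended to nilspace targets \cite{cs}, to non-abelian groups \cite{jt}, and to $L^p$ variants of the norms \cite{kr}; the Euclidean problem is treated in \cite{neuman}. Bao et al.\ \cite{bao} ran the induction of \cite{et} for the Pauli uniformity norms with $k\leq4$, obtaining a linear bound with constant $24^{k-1}$ for $\delta\leq24^{-k}$. We know of no earlier determination of the range, or of the dependence on $k$, for general groups or systems. The system in Theorem \ref{sharp}(1) is due to Frantzikinakis \cite[\S3]{fr}, who used it to show that $T$ and $T^2$ can have different Abramov factors. What we add is the value of the seminorms.

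From \cite{et} we take the induction on $k$ through derivatives, the averaging of a small $2$-cocycle, and the use of an invariant vector. That argument needs small polynomials to be constant, which fails at the scale we work at. Instead we classify them: they are built from $\pm1$-valued eigenfunctions. The classification comes from a local estimate (Section \ref{local-sec}), which also resets the constants at each step of the induction. As in \cite{bkssz}, the local estimate starts from the limited independence of the vertices of a cube. The cocycle argument then leaves a single obstruction, attached to a subgroup of index two, and its cost is exactly $(k+1)2^{-k}$ (Sections \ref{split-sec} and \ref{ind-sec}). Theorems \ref{main}, \ref{sharp} and \ref{modulus} are proved in Section \ref{infty-sec}, and Theorem \ref{critical} in Section \ref{p-sec}.

Theorems \ref{main} and \ref{critical} hold for every $k$, but for small $k$ they give no information near the endpoint, because $C$ is large. We do not know whether the first assertion of Corollary \ref{threshold} holds for all $k\geq3$. We do not determine the threshold within the class of totally ergodic systems, and we do not treat the norms $U^k([N])$.

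\section{Cubes and signs}

We use the Host-Kra measure $\mu^{[k]}$ on cubes $(x_\omega)_{\omega\in\{0,1\}^k}$; see \cite[\S3]{hk} and \cite[Appendix A]{btz}. Expectation and probability with respect to it are written $\E$ and $\PP$. It is invariant under the symmetries of $\{0,1\}^k$, and for bounded $f_\omega$,
\begin{equation}\label{cube}
\E\prod_\omega f_\omega(x_\omega)=\Av_{h_k}\cdots\Av_{h_1}\int\prod_\omega T^{\omega\cdot h}f_\omega\,d\mu.
\end{equation}
Two consequences will be used often. First, $\mu^{[k]}$ is preserved when $T^h$ is applied to all the coordinates in one facet. Second, an identity between finite sums of products of vertex functions holds almost surely if it holds on the cubes $(T^{\omega\cdot h}x)_\omega$.

Let $N(t):=1-\cos2\pi t$. For $F$ with values in $\R$ or $\R/\Z$, put
$$\partial F:=\sum_\omega(-1)^{|\omega|}F(x_\omega),\qquad D_k(F):=\E N(\partial F)=1-\|e(F)\|_{U^k}^{2^k}.$$
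Adding a polynomial of degree $<k$ to $F$ does not change $D_k(F)$. The \emph{principal lift} of $F:X\to\R/\Z$ is its lift to $(-1/2,1/2]$, and $d(F)$ denotes the $L^2$ norm of this lift. The quantity $d$ is subadditive. Note that $N(t)\leq2\pi^2t^2$ for all $t$, that $N(t)\geq8t^2$ for $|t|\leq1/2$, and that $N(t)\geq t^2$ for $|t|\leq3/4$.

\begin{definition}[Signs]
A \emph{sign} is a function $\chi:X\to\{\pm1\}$ for which there is a subgroup $\Gamma_\chi$ of index two with $T^h\chi=\chi$ for $h\in\Gamma_\chi$ and $T^h\chi=-\chi$ otherwise. We retain one function from each pair $\pm\chi$. The \emph{pattern} of a cube is the vector $s^\chi:=(\chi(x_0)\chi(x_{e_i}))_{i=1}^k$, where $e_1,\dots,e_k$ is the standard basis.
\end{definition}

By ergodicity, $\Gamma_\chi$ determines $\chi$, and the signs together with $1$ are orthonormal. Let $V$ be their closed real span. A subgroup $H$ of index two either acts ergodically or equals some $\Gamma_\chi$, in which case its invariant functions are spanned by $1$ and $\chi$. To see this, write an $H$-invariant $u$ in terms of $u\pm T^gu$ with $g\notin H$. We have
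$$\Delta_{h_1}\cdots\Delta_{h_j}\chi=(-2)^j\chi\,1_{h_1,\dots,h_j\notin\Gamma_\chi},\qquad\partial\chi=2^k\chi(x_0)1_{s^\chi=(-1,\dots,-1)}.$$
Let $\Lambda_j\subset V$ consist of the sums of a constant and finitely many integer multiples of functions $2^{-j}\chi$. For $j\geq1$ its elements are, modulo $1$, polynomials of degree $<j$.

\begin{lemma}[Moments]\label{moments}
Let $\gamma$ be bounded and real with mean zero.
\begin{enumerate}
\item Any three distinct vertices are independent with law $\mu$. In particular $\E(\partial\gamma)^2=2^k\|\gamma\|_2^2$.
\item The pattern $s^\chi$ is uniformly distributed. It is independent of any one vertex, and of any one other pattern $s^{\chi'}$. If $\langle\gamma,\chi\rangle=0$, then $\E((\partial\gamma)^2\mid s^\chi)=2^k\|\gamma\|_2^2$.
\item $\E(\partial\gamma)^4\leq2^k\|\gamma\|_4^4+6\cdot6^k\|\gamma\|_2^4+8^k\sum_\chi\langle\gamma,\chi\rangle^4$.
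\end{enumerate}
\end{lemma}

\begin{proof}
Fix distinct $\omega^1,\dots,\omega^n$. Let $L\subset\Z^n$ be generated by $(1,\dots,1)$ and the vectors $(\omega^1_i,\dots,\omega^n_i)$, $1\le i\le k$. The joint law of the corresponding vertices is invariant under $T^{m_1h}\times\dots\times T^{m_nh}$ for $m\in L$ and $h\in\Gamma$. If $L=\Z^n$, it is therefore $\mu^n$. Modulo $(1,\dots,1)$, the lattice $L$ is generated by $0/1$ vectors in $\Z^{n-1}$. For $n\leq3$ it follows that $L=\Z^n$, which gives (1).

The first assertions of (2) follow from \eqref{cube}, in which $s^\chi_i=1$ exactly when $h_i\in\Gamma_\chi$. Given $\omega\neq\omega'$, choose a facet containing $\omega$ but not $\omega'$. Applying $T^h$ to it with $h\in\Gamma_\chi$ preserves $s^\chi$. The averages of $T^h\gamma$ over $\Gamma_\chi$ tend to zero, so $\E(\gamma(x_\omega)\gamma(x_{\omega'})\mid s^\chi)=0$. This proves (2).

For (3), expand the fourth power. By (1), terms with a repeated vertex contribute at most $2^k\|\gamma\|_4^4+3\cdot4^k\|\gamma\|_2^4$. For four distinct vertices, an inspection of the $0/1$ vectors in $\Z^3$ leaves three cases.
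\begin{itemize}
\item $L=\Z^4$, and the term vanishes.
\item The vertices form a parallelogram. There are at most $3\cdot6^k$ such terms, each at most $\|\gamma\|_2^4$ in size by (1) and Cauchy-Schwarz.
\item $L$ consists of the vectors with even sum. Then $\omega^1+\dots+\omega^4\equiv0\pmod2$, so there are at most $8^k$ such terms.
\end{itemize}
In the last case, for each of the pairs $(\omega^1,\omega^2)$ and $(\omega^3,\omega^4)$, we may replace $\gamma\otimes\gamma$ by its projection to the functions invariant under all $T^h\times T^h$ and $T^h\times T^{-h}$. The first invariance restricts us to the span of the products $u\otimes\overline u$ of eigenfunctions, and the second forces the eigenvalues to be $\pm1$. So the projection is $\sum_\chi\langle\gamma,\chi\rangle^2\chi\otimes\chi$, and Cauchy-Schwarz bounds the term by $\sum_\chi\langle\gamma,\chi\rangle^4$.
\end{proof}

From (1) and the inequality $N(s+t)\leq2N(s)+2N(t)$ we obtain
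\begin{equation}\label{crude}
D_k(F')\leq2D_k(F)+4\pi^22^kd(F'-F)^2.
\end{equation}

\section{Near-extremisers close to a constant}\label{local-sec}

Call a real function $\phi$ \emph{$k$-reduced} if $\|\phi\|_\infty\leq3/4$, $\int\phi=0$, and $|\langle\phi,\chi\rangle|\leq2^{-k-1}$ for every sign $\chi$. Let $\nu_0>0$ be a sufficiently small absolute constant.

\begin{lemma}[Rounding]\label{round}
Let $k\geq1$, $\|\phi_0\|_\infty\leq1/2$ and $3^k\|\phi_0\|_2^2\leq\nu_0$, with $\phi_0$ real. Then $\phi_0=\rho+\phi$, where $\rho\in\Lambda_k$, $\|\rho\|_\infty\leq1/100$, $\phi$ is $k$-reduced, and $\|\phi\|_2\leq\|\phi_0\|_2$.
\end{lemma}

\begin{proof}
Take $\rho:=\int\phi_0+2^{-k}\sum n_\chi\chi$, with $n_\chi$ an integer nearest to $2^k\langle\phi_0,\chi\rangle$. No coefficient grows on subtracting $\rho$. Also $\sum|n_\chi|\leq\sum n_\chi^2\leq4^{k+1}\|\phi_0\|_2^2$, so $\|\rho\|_\infty\leq\nu_0^{1/2}+4\nu_0$.
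\end{proof}

We need some properties of $\Psi$. On $[0,2]$ it equals $4\arcsin^2\sqrt{s/2}=2s+s^2/3+\cdots$, a power series with positive coefficients, so it is convex there. Hence $\Psi$ is increasing and superadditive on $[0,\infty)$, and $2s\leq\Psi(s)\leq\pi^2s/2$. As $\Psi$ is Lipschitz on $[0,3/2]$ and $\frac12$-H\"older on $[0,2]$, we also have $\Psi((1+\tau)s)\leq(1+O(\sqrt\tau))\Psi(s)$ for $0\leq\tau\leq1/2$.

\begin{proposition}[Local estimate]\label{local}
Let $k\geq1$, and let $\phi$ be $k$-reduced with $3^k\|\phi\|_2^2\leq\nu\leq\nu_0$. Then
\begin{gather}
D_k(\phi)\geq2^{k-1}\|\phi\|_2^2,\label{loc1}\\
\int N(\phi)\leq\big(1+O(\nu^{1/8})\big)\frac{\Psi(2^kD_k(\phi))}{2\cdot4^k}.\label{loc2}
\end{gather}
\end{proposition}

\begin{proof}
Put $\eta:=\nu^{1/8}$ and $\sigma^2:=2^k\|\phi\|_2^2$, so that $\sigma\leq\eta^4$. We separate the large values and the large sign coefficients of $\phi$. Let
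$$S:=\{|\phi|>\eta\},\qquad\alpha:=\phi1_S,\qquad\phi':=\phi-\alpha,\qquad\theta_\chi:=\langle\phi',\chi\rangle,$$
$$J:=\{\chi:|\theta_\chi|>\eta2^{-k}\},\qquad\beta:=\sum_{\chi\in J}\theta_\chi\chi,\qquad\gamma:=\phi'-\beta-\int\phi'.$$
We have $\|\alpha\|_1\leq2^{-k}\sigma^2/\eta$. Hence $2^k|\theta_\chi|\leq1/2+\eta^7$ and $|\int\phi'|\leq2^{-k}\sigma^2/\eta$, and by orthogonality
\begin{equation}\label{pyth}
(1-O(\eta^2))\|\phi\|_2^2=\|\alpha\|_2^2+\sum_{\chi\in J}\theta_\chi^2+\|\gamma\|_2^2.
\end{equation}
Also $\|\beta\|_\infty\leq2^k\eta^{-1}\sum\theta_\chi^2\leq\sigma^2/\eta$. Thus $|\gamma|\leq3\eta$ everywhere, and $|\gamma|\leq\sigma$ on $S$. Every sign coefficient of $\gamma$ is at most $\eta2^{-k}$ in size, so Lemma \ref{moments}(3) shows that $R:=\partial\gamma$ obeys
$$\E R^4\leq(9\eta^2+6\nu+\eta^2)\sigma^2=O(\eta^2\sigma^2).$$

Write $\partial\phi=\sum_jA_j+R$, where $j$ runs over the vertices and the elements of $J$, with $A_\omega:=(-1)^{|\omega|}\alpha(x_\omega)$ and $A_\chi:=\theta_\chi\partial\chi$. The events $E_j:=\{A_j\neq0\}$ are pairwise independent by Lemma \ref{moments}, and
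$$\sum_j\PP(E_j)=2^k\mu(S)+2^{-k}|J|\leq2\sigma^2/\eta^2.$$
Furthermore $\E(R^2\mid E_j)\leq2\sigma^2$. For $j=\omega$ this follows from Lemma \ref{moments}(1) and the bound for $\gamma$ on $S$. For $j=\chi$ it follows from Lemma \ref{moments}(2).

Considering separately whether none, one or several of the $E_j$ occur, we find that
$$N(\partial\phi)\geq\sum_jN(A_j)+2\pi^2R^2-70R^4-70\sum_j1_{E_j}(|R|+R^2)-2\sum_{i\neq j}1_{E_i\cap E_j}.$$
The last three terms have expectation $O(\eta^2\sigma^2+\sigma^3/\eta^2+\sigma^4/\eta^4)=O(\eta^2\sigma^2)$. Therefore
\begin{equation}\label{three}
D_k(\phi)\geq2^k\int N(\alpha)+2^{-k}\sum_{\chi\in J}N(2^k\theta_\chi)+2\pi^22^k\|\gamma\|_2^2-O(\eta^2\sigma^2).
\end{equation}
Since $N(t)\geq t^2$ for $|t|\leq3/4$, \eqref{pyth} and \eqref{three} give \eqref{loc1}.

For \eqref{loc2}, put $M:=2^kD_k(\phi)$, $b:=4^k(\int N(\alpha)+2\pi^2\|\gamma\|_2^2)$ and $t_\chi:=\min(2^k|\theta_\chi|,1/2)$. By \eqref{three} and \eqref{loc1},
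$$b+\sum_{\chi\in J}N(t_\chi)\leq(1+O(\eta^2))M.$$
On the other hand $N(\phi)\leq N(\alpha)+2\pi^2\phi'^2$ and $(2\pi t_\chi)^2=\Psi(N(t_\chi))$, so
$$2\cdot4^k\int N(\phi)\leq(1+O(\eta^2))\Big(2b+\sum_{\chi\in J}\Psi(N(t_\chi))\Big)+O(\eta^2M).$$
The properties of $\Psi$ now give \eqref{loc2}.
\end{proof}

\begin{corollary}[Small polynomials]\label{small}
Let $j\geq0$, and let $P$ be a polynomial of degree $<j$ with $3^jd(P)^2\leq\nu_0$. Then the principal lift of $P$ lies in $\Lambda_j$ and is bounded by $1/100$.
\end{corollary}

\begin{proof}
If $j=0$ then $P=0$. Otherwise write the lift as $\rho+\phi$ by Lemma \ref{round}. Then $D_j(\phi)=0$, so $\phi=0$ by \eqref{loc1}.
\end{proof}

\section{Split phases}\label{split-sec}

We now describe the functions responsible for the threshold.

\begin{definition}[Split functions]
Let $k\geq2$. A function $F:X\to\R/\Z$ is \emph{$k$-split} along a sign $\chi$ if there is a non-zero homomorphism $\lambda:\Gamma_\chi\to\R/\Z$ such that
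\begin{equation}\label{split}
\Delta_{h_1}\cdots\Delta_{h_k}F=\lambda(h_1)\,\chi\,1_{h_2,\dots,h_k\notin\Gamma_\chi}
\end{equation}
for all $h_1\in\Gamma_\chi$ and $h_2,\dots,h_k\in\Gamma$.
\end{definition}

This property survives the addition of a polynomial of degree $<k$, or of a real multiple of $\chi$. Let $B$ be the event that at most one entry of $s^\chi$ is $+1$. Then $\PP(B)=(k+1)2^{-k}$.

\begin{lemma}\label{value}
Let $F$ be $k$-split along $\chi$. Then $\partial F=0$ almost surely outside $B$, and $\E(1_Be(\partial F)\mid x_\omega)=0$ for every $\omega$. Consequently
$$D_k(F)=\E(N(\partial F)\mid x_\omega)=(k+1)2^{-k}.$$
\end{lemma}

\begin{proof}
By \eqref{split}, a $k$-fold derivative of $F$ vanishes if two of its directions lie in $\Gamma_\chi$. This gives the first claim.

Fix a pattern occurring in $B$, and an index $i$ such that all entries except possibly the $i$th are $-1$. Choose $h\in\Gamma_\chi$ with $\lambda(h)\neq0$, and apply $T^h$ to the facet $\{\omega':\omega'_i\neq\omega_i\}$. This preserves the measure, the vertex $x_\omega$, and the value of $\chi$ at every vertex. On our pattern, \eqref{split} shows that it changes $\partial F$ by $\pm\lambda(h)$, with a sign determined by $\chi(x_0)$. So for any bounded $u$, the integral of $e(\partial F)u(x_\omega)$ over the cubes with this pattern and a given value of $\chi(x_0)$ equals $e(\pm\lambda(h))$ times itself. It therefore vanishes. The last claim follows because $B$ is independent of $x_\omega$.
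\end{proof}

For large $k$, no small perturbation lowers this value.

\begin{lemma}\label{minimum}
Let $F$ be $k$-split along $\chi$, and let $\phi$ be $k$-reduced with $\langle\phi,\chi\rangle=0$ and $3^k\|\phi\|_2^2\leq\nu_0$. Then
$$D_k(F+\phi)\geq(k+1)2^{-k}+\big(2^{k-1}-4\pi^2(k+1)\big)\|\phi\|_2^2.$$
\end{lemma}

\begin{proof}
By Lemma \ref{value},
$$D_k(F+\phi)=\PP(B)+D_k(\phi)-\E1_BN(\partial\phi)-\operatorname{Re}\E1_Be(\partial F)\big(e(\partial\phi)-1-2\pi i\partial\phi\big).$$
Each of the last two terms is at most $2\pi^2\E1_B(\partial\phi)^2$ in size, and this equals $2\pi^2(k+1)\|\phi\|_2^2$ by Lemma \ref{moments}(2). Now apply \eqref{loc1}.
\end{proof}

\section{The induction on $k$}\label{ind-sec}

Let $c>0$ be an absolute constant, sufficiently small in terms of $\nu_0$; implied constants in this section do not depend on it. Put
$$m_k:=\min\big(k+1,\,c(4/3)^k\big).$$
Then $m_k\leq\frac43m_{k-1}$ for all $k\geq1$, and $m_k=k+1$ for large $k$.

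\begin{proposition}[Dichotomy]\label{dich}
Let $k\geq1$, and let $F:X\to\R/\Z$ satisfy $2^kD_k(F)<\frac43m_{k-1}$. Then $F=F_0+\phi$ with $\phi$ $k$-reduced, and one of the following holds.
\begin{enumerate}
\item[(a)] $F_0$ is a polynomial of degree $<k$, and $2^{k-1}\|\phi\|_2^2\leq D_k(F)$.
\item[(b)] $k\geq11$, $F_0$ is $k$-split, and $D_k(F)\geq(k+1)2^{-k}+2^{k-2}\|\phi\|_2^2$.
\end{enumerate}
In particular, (a) holds whenever $2^kD_k(F)<m_k$.
\end{proposition}

\begin{proof}
Let $k=1$. After subtracting a constant we have $\int N(F)=1-|\int e(F)|\leq D_1(F)$, so $d(F)^2\leq c$. Lemma \ref{round} and \eqref{loc1} then give (a).

Now let $k\geq2$ and assume the result for $k-1$. Put $r:=2^{-k}m_{k-1}^{1/2}$. Then $3^kr^2\leq c$, so the results of Section \ref{local-sec} apply to functions of $L^2$ norm $O(r)$. Also $D_k(F)=O(2^kr^2)$.

\emph{Step 1: good directions.} Let $A$ be the set of $h$ with $2^{k-1}D_{k-1}(\Delta_hF)<m_{k-1}$. It is symmetric and contains $0$. Since $D_k(F)=\Av_hD_{k-1}(\Delta_hF)$, Markov's inequality shows that $A$ has lower density greater than $1/3$. So no three translates of $A$ are pairwise disjoint, and the subgroup $H$ generated by $A$ has index at most two. Every element of $H$ is a sum of five elements of $A$. Otherwise the points at distances $0$, $3$ and $6$ along a geodesic in the Cayley graph would give three disjoint translates.

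For $h\in A$, the induction hypothesis provides a polynomial $Q_h$ of degree $<k-1$ with $d(\Delta_hF-Q_h)^2\leq8r^2$. Using $\Delta_{h+h'}=\Delta_h+T^h\Delta_{h'}$, we obtain such a polynomial for every $h\in H$, with
$$d(\Delta_hF-Q_h)=O(r).$$

\emph{Step 2: the cocycle.} For $h,h'\in H$, let $z(h,h')$ be the principal lift of $Q_h+T^hQ_{h'}-Q_{h+h'}$. It has $L^2$ norm $O(r)$. By Corollary \ref{small}, it lies in $V$ and is bounded by $1/100$. Hence the identity
$$z(h,h')+z(h+h',h'')=T^hz(h',h'')+z(h,h'+h''),$$
which is automatic modulo $1$, holds over $\R$. Apply an invariant mean on $H$ in the variable $h''$, weakly in $V$. We obtain $b(h)\in V$ with $\|b(h)\|_2=O(r)$, $\|b(h)\|_\infty\leq1/100$ and
$$z(h,h')=b(h)+T^hb(h')-b(h+h').$$
It follows that $U_hg:=e(b(h)-Q_h)T^hg$ is a unitary representation of $H$, and $\|U_he(F)-e(F)\|_2=O(r)$ for all $h\in H$.

The vector $g$ of least norm in the closed convex hull of the orbit of $e(F)$ is invariant, and $\|g-e(F)\|_2=O(r)$. The function $|g|$ is $H$-invariant, so each of its values is taken on a set of measure at least $1/2$. As $r$ is small, $g$ does not vanish. Writing $g=|g|e(F_1)$, we have $d(F-F_1)=O(r)$ and
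\begin{equation}\label{F1}
\Delta_hF_1=Q_h-b(h)\qquad(h\in H).
\end{equation}

\emph{Step 3: removing all signs but one.} Derivatives commute, so by \eqref{F1} the real function $\Delta_{h'}b(h)-\Delta_hb(h')$ is, modulo $1$, a polynomial of degree $<k-2$, for all $h,h'\in H$. It is bounded by $1/25$ and has $L^2$ norm $O(r)$. By Corollary \ref{small}, it lies in $\Lambda_{k-2}$.

Write $b_\chi(h):=\langle b(h),\chi\rangle$. Consider a sign with $H\not\subset\Gamma_\chi$, and fix $h'\in H\setminus\Gamma_\chi$. Taking the coefficient of $\chi$ in the function above gives
$$b_\chi(h)\equiv a_\chi1_{h\notin\Gamma_\chi}\pmod{2^{1-k}}\qquad(h\in H),$$
where $a_\chi$ is a residue of $b_\chi(h')$ of least absolute value. In particular $\sum_\chi a_\chi^21_{h\notin\Gamma_\chi}\leq\|b(h)\|_2^2$, the sum being over these signs. Averaging finite partial sums over $h\in H$ gives $\sum a_\chi^2=O(r^2)$.

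Put $a:=-\frac12\sum a_\chi\chi$ and $F_2:=F_1+a$, so that $d(F-F_2)=O(r)$. For each of these signs, the coefficient of $b(h)-\Delta_ha$ lies in $2^{1-k}\Z$. The coefficients are square-summable, so only finitely many are non-zero. Thus
\begin{equation}\label{F2}
\Delta_hF_2=Q'_h-b_{\chi_0}(h)\chi_0\qquad(h\in H),
\end{equation}
where $Q'_h$ has degree $<k-1$. The last term is present only if $H=\Gamma_{\chi_0}$ for some sign $\chi_0$.

\emph{Step 4: the remaining sign.} If there is no such $\chi_0$, then $H$ acts ergodically. By \eqref{F2}, every $(k-1)$-fold derivative of $F_2$ is $H$-invariant, and hence constant. So $F_2$ is a polynomial of degree $<k$.

If $\chi_0$ exists, then \eqref{F2} gives \eqref{split} for $F_2$ and $\chi_0$, with $\lambda(h):=-(-2)^{k-1}b_{\chi_0}(h)\bmod1$. This is a homomorphism, since $\Delta_{h+h'}=\Delta_h+T^h\Delta_{h'}$ and $\chi_0$ is $H$-invariant. If $\lambda\neq0$, then $F_2$ is $k$-split.

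Suppose that $\lambda=0$, and fix $h_0\notin H$. The function $\Delta_{h_0}^{k-1}F_2$ is $H$-invariant, so modulo $1$ it is a constant plus $(-2)^{k-1}\theta\chi_0$, with $|\theta|\leq2^{-k-1}$. Then $F_2-\theta\chi_0$ is annihilated by $\Delta_{h_0}^k$, and by every $k$-fold derivative with a direction in $H$. It is therefore a polynomial of degree $<k$. By \eqref{crude},
$$8\cdot2^k\theta^2\leq2^{-k}N(2^k\theta)=D_k(F_2)=O(2^kr^2),$$
so $\theta=O(r)$.

\emph{Step 5: conclusion.} We have shown that $d(F-F_0)=O(r)$ for some $F_0$ which is either a polynomial of degree $<k$ or $k$-split. Apply Lemma \ref{round} to the principal lift of $F-F_0$, and absorb $\rho$ into $F_0$. In the polynomial case, \eqref{loc1} gives (a).

In the split case, absorb $\langle\phi,\chi_0\rangle\chi_0$ as well. The remainder is still $k$-reduced, and Lemma \ref{minimum} applies. For $k\geq11$ we have $4\pi^2(k+1)\leq2^{k-2}$, which gives (b). For $k\leq10$ we would get $(k+1)2^{-k}\leq D_k(F)+O(r^2)=O(c)$, which is impossible when $c$ is small.
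\end{proof}

\section{$L^\infty$ near-extremisers}\label{infty-sec}

\subsection{The upper bounds}

To pass from phases to general functions without loss, we add a random term.

\begin{lemma}[Raising the modulus]\label{raise}
Let $f,v\in L^\infty(X)$ with $v\geq|f|$. There are a product system $X\times Y$ and a function $\tilde f$ on it such that $|\tilde f(x,y)|=v(x)$, $\int_Y\tilde f(x,y)\,dy=f(x)$ and $\|\tilde f\|_{U^k}=\|f\|_{U^k}$. Every polynomial on $X\times Y$ is a function of $x$ alone.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is infinite, replacing it by $\Gamma\times\Z$ if necessary. Let $Y:=\{\pm1\}^\Gamma$ be the Bernoulli shift, so that $X\times Y$ and $X\times Y\times Y$ are ergodic. Write $f=|f|u$ with $|u|=1$, and put
$$\tilde f(x,y):=f(x)+iy_0u(x)\sqrt{v(x)^2-|f(x)|^2}.$$
The tuples $h$ for which two of the $\omega\cdot h$ coincide do not affect the iterated average in \eqref{cube}. For the others, integration in $y$ replaces $\tilde f$ by $f$. So the seminorms agree.

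If $P$ is a polynomial on $X\times Y$, then by induction on the degree each $\Delta_hP$ depends only on $x$. Hence $P(x,y)-P(x,y')$ is invariant, and so constant. Thus $P$ does not depend on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{raise} with $v=1$, we may assume that $f=e(F)$. If $2^k\delta<m_k$, then Proposition \ref{dich}(a) gives
$$1-\|f\|_{u^k}\leq\int N(\phi)\leq4\pi^22^{-k}\delta.$$
If $m_k\leq2^k\delta<k+1$, then $k$ is bounded and $2^{-k}\delta$ is bounded below, so the claim is trivial.
\end{proof}

For large $k$ we have $m_k=k+1$, and $3^k\|\phi\|_2^2\leq2(k+1)(3/4)^k$ in this argument. Since $(3/4)^{1/8}<0.97$, \eqref{loc2} gives the upper bound in Theorem \ref{modulus}.

\begin{remark}
If $X$ has no signs, for instance if it is a totally ergodic $\Z$-system, then case (b) never arises. The same induction then runs with $m_k=c(4/3)^k$, and the conclusion of Theorem \ref{main} holds for all $\delta<c(2/3)^k$.
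\end{remark}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Fix an irrational $\alpha$, and consider Frantzikinakis's system $X:=\{0,1\}\times(\R/\Z)^2$, with coordinates $(\epsilon,u,v)$ and
$$T(0,u,v):=(1,u,v),\qquad T(1,u,v):=(0,u+\alpha,v+u).$$
On each level $T^2$ is the skew shift, so $T$ is ergodic. The function $\chi:=(-1)^\epsilon$ is a sign, and
\begin{equation}\label{ex}
\Delta_{2n}v=nu+\text{const},\qquad\Delta_hu=\frac{h\alpha}2-\frac\alpha2\chi1_{h\text{ odd}}.
\end{equation}
So for $k\geq3$ the function $v$ is $k$-split, with $\lambda(2n)=(-2)^{k-3}n\alpha$. By Lemma \ref{value}, $f:=e(v)$ has the required seminorm.

The polynomial phases of the skew shift are the constant multiples of characters \cite{abramov}. Hence any polynomial on $X$ has the form $P=j_\epsilon v+i_\epsilon u+c_\epsilon$ with integers $j_\epsilon,i_\epsilon$. The operator $\Delta_1$ sends $(j_0,j_1)$ to $(j_1-j_0,j_0-j_1)$. Some power of it must annihilate this pair, so $j_0=j_1=:j$. Then $\Delta_1P$ does not involve $v$, and its coefficients of $u$ are $i_1-i_0$ and $j-(i_1-i_0)$. For the same reason these are equal. Thus $j$ is even, and $\langle e(v),e(P)\rangle=0$.

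(2) Let $q:=2^{j-1}>2^k$. On $\Z/2q\Z$ define $v(n):=\lfloor n/2\rfloor^2/2q$ and $u(n):=\lfloor n/2\rfloor/q$ modulo $1$. Then \eqref{ex} holds with $\alpha=1/q$, so $v$ is again $k$-split. Take $f_j:=e(v)$.

Suppose that $|\langle f_j,e(P)\rangle|\geq\kappa>0$ for arbitrarily large $j$, with $\deg P<k$. Represent $P$ by a real polynomial on $\Z$. For some $\epsilon\in\{0,1\}$, the periodic sequence $m\mapsto e(P(2m+\epsilon)-m^2/2q)$ has mean at least $\kappa$ in size. By Weyl's inequality (see \cite[Proposition 4.3]{gt}, applied on arbitrarily long intervals), the non-constant coefficients of its phase are rational, with denominators bounded in terms of $k$ and $\kappa$. Thus
$$P(n)=\frac{(n-\epsilon)^2}{8q}+R(n)+\text{const},$$
where $R$ has rational coefficients with bounded denominators. Consequently
$$P(n+2q)-P(n)=\frac{n-\epsilon}2+\frac q2+R(n+2q)-R(n).$$
When $j$ is large, $R(n+2q)-R(n)$ has odd denominator. The right-hand side is then not an integer for $n=\epsilon+1$, which contradicts the periodicity of $P$.
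\end{proof}

Corollary \ref{threshold} follows at once, as does the assertion of Theorem \ref{modulus} for $\delta\geq(k+1)2^{-k}$.

\begin{proof}[Proof of the lower bound in Theorem \ref{modulus}]
Let $M:=2^k\delta<k+1$ and $n:=\lfloor M/2\rfloor+1$. Choose $t_1=\dots=t_{n-1}=1/2$ and $t_n\in[0,1/2)$ with $\sum N(t_i)=M$. On $(\Z/2\Z)^n$, with coordinate characters $\chi_i$, put $\phi:=2^{-k}\sum t_i\chi_i$. Then
$$\|e(\phi)\|_{U^k}^{2^k}=\prod_i\big(1-2^{-k}N(t_i)\big)\geq1-\delta,\qquad2\pi^2\|\phi\|_2^2=\frac{\Psi(M)}{2\cdot4^k}.$$
Now $1-\|e(\phi)\|_{u^k}=\inf_P\int N(\phi-P)$, and we need only consider those $P$ which do at least as well as $P=0$. These have $d(P)=O(\sqrt k\,2^{-k})$, so by Corollary \ref{small} they lift to some $\rho\in\Lambda_k$ of that $L^2$ size. As $\phi$ is $k$-reduced, $\|\phi-\rho\|_2\geq\|\phi\|_2$. Also $\|\phi-\rho\|_\infty\leq2^{n/2}\|\phi-\rho\|_2=O(2^{-k/2})$. Therefore
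$$\int N(\phi-\rho)\geq(1-O(2^{-k}))\,2\pi^2\|\phi\|_2^2,$$
as required.
\end{proof}

\section{$L^{p_k}$ near-extremisers}\label{p-sec}

It remains to prove Theorem \ref{critical}. Write $p=p_k$. On an LCA group, $\E$ now denotes integration over the cubes $(x+\omega\cdot h)_\omega$ with respect to $\mu^{k+1}$. We use the following facts from \cite{et}, valid in both settings.
\begin{itemize}
\item The inequality $\|g\|_{U^j}\leq\|g\|_{p_j}$.
\item Young's inequality: the function $h\mapsto\int g_1\,T^hg_2\,d\mu$ has $L^k$ norm at most $\|g_1\|_{2k/(k+1)}\|g_2\|_{2k/(k+1)}$. On $\Z$ the norm is an upper Ces\`aro mean.
\item The near-extremiser theorem for $k=2$, which on groups is essentially due to Fournier \cite{fournier}. If $g\geq0$, $\|g\|_{4/3}=1$ and $\|g\|_{U^2}\geq1-\eps$, then $\|g-\mu(H)^{-3/4}1_H\|_{4/3}=o(1)$ for some coset $H$, as $\eps\to0$, uniformly in $X$.
\end{itemize}

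To \emph{normalise} a coset $H$ is to divide $\mu$, and the measure in each variable $h_i$, by $\mu(H)$, rescaling functions so as to preserve their Lebesgue norms. This leaves the theorem and the facts above unchanged. The cubes contained in $H$ then carry the Host-Kra measure of $H$, viewed as a system.

For a bounded probability density $w$ put $I_k(w):=\|w^{1/p_k}\|_{U^k}^{2^k}\leq1$. Given a normalised coset $H$, put $\hh(w):=\int(\sqrt w-1_H)^2$.

\begin{lemma}[Stability of the modulus]\label{hell}
For $k\geq2$ we have $I_k(w)\leq I_2(w)^{(k+1)/5}$. If $\hh(w)$ is smaller than an absolute constant, then $I_2(w)\leq1-\hh(w)/2$.
\end{lemma}

\begin{proof}
Let $n:=\lfloor(k+1)/3\rfloor\geq(k+1)/5$ and $e_0:=0$. For $0\leq j<n$, give weight $3/4$ to the vertices of the square based at $e_{3j}$ with sides $e_{3j+1}$ and $e_{3j+2}$. Give weight $1$ to $e_i$ for $3n\leq i\leq k$, and weight $0$ to all other vertices. These weights $a_\omega$ sum to $k+1$.

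We have $\E\prod w(x_\omega)^{a_\omega}=I_2(w)^n$. Indeed, integrating first in $h_3,h_6,\dots,h_{3n-3}$ and $h_{3n},\dots,h_k$ decouples the squares and the single vertices. For systems this uses the ergodic theorem, the order of the averages being immaterial by symmetry. The $2^k$ reflections of the integrand have the same integral, and their geometric mean is $\prod w(x_\omega)^{1/p_k}$. H\"older's inequality gives the first claim.

For the second, write $\hh=\hh(w)$ and $w^{3/4}=a1_H+g_1+g_2$, where $g_1$ is supported on $H$ and has mean zero, and $g_2$ vanishes on $H$. Then
$$0\leq a\leq\frac12\int_H(w+\sqrt w)\leq1-\frac\hh4.$$
Also $\|g_2\|_{4/3}\leq\hh^{3/4}$. From $|s^{3/2}-t^{3/2}|\leq\frac32|s-t|\max(s,t)^{1/2}$ and H\"older's inequality, $\|g_1\|_{4/3}=O(\hh^{1/2})$.

Expand $I_2(w)$ multilinearly. A square with three vertices in $H$ lies in $H$, where its vertices are pairwise independent. So a term with at least two factors $a1_H$ vanishes, unless it is the main term $a^4$ or has two factors $g_2$. By the Cauchy-Schwarz-Gowers inequality, every surviving term other than $a^4$ is $O(\hh^{3/2})$. Hence $I_2(w)\leq1-\hh+O(\hh^{3/2})$.
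\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
We may assume that $\delta\leq\delta_0$ for a small absolute constant $\delta_0$, since otherwise $k$ is bounded and the claim is trivial. By approximation we may take $f$ bounded, and compactly supported in the group case. As $\|f\|_p\geq\|f\|_{U^k}=1-O(2^{-k}\delta)$, we may also take $\|f\|_p=1$.

Let $w:=|f|^p$. Since $I_k(w)\geq1-\delta$, Lemma \ref{hell} gives $I_2(w)\geq1-O(\delta)$. The case $k=2$ quoted above then supplies a coset $H$ for which, after normalisation, $\hh:=\hh(w)$ is small. By Lemma \ref{hell} again,
\begin{equation}\label{hsmall}
\hh=O(\delta/k).
\end{equation}

\emph{Step 1: restriction to $H$.} Let $w':=w1_{X\setminus H}$ and $m:=\int w'\leq\hh$. A cube not contained in $H$ has a direction in which no edge lies in $H$. Put $q:=p_{k-1}/p_k=(k+1)/2k$. By the inequality $\|\cdot\|_{U^{k-1}}\leq\|\cdot\|_{p_{k-1}}$, the cubes with a given such direction contribute to $I_k(w)$ at most the $k$th power of the $L^k$ norm of
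$$h\mapsto\int(w')^q\,T^hw^q+w^q\,T^h(w')^q\,d\mu.$$
By Young's inequality, the total over all directions is at most $k2^km^{(k+1)/2}\leq km/4$. Since $km=O(\delta)$ is small,
$$\|f1_H\|_{U^k}^{2^k}\geq1-\delta-km/4\geq(1-\delta)(1-m)^{k+1}.$$
So replacing $f$ by $(1-m)^{-1/p}f1_H$ does not increase $\delta$. It changes correlations on $H$ by a factor $1+O(m/p)=1+O(2^{-k}\delta)$. It also keeps $\hh$ small, so that \eqref{hsmall} still holds. We may therefore assume that $X=H$.

\emph{Step 2: separating modulus and phase.} Let $\kappa:=10^{-3}$ and $\tilde w:=\max(w,\kappa)$. Then $\int\tilde w\leq1+2\kappa\hh$, and $\hh/2\leq\hh(\tilde w/\int\tilde w)\leq2\hh$. Put $W:=\prod_\omega\tilde w(x_\omega)^{1/p}$. By Lemma \ref{hell},
$$\E W\leq(1+2\kappa\hh)^{k+1}(1-\hh/4)^{(k+1)/5}\leq1-k\hh/50.$$
Apply Lemma \ref{raise} with $v=\tilde w^{1/p}$, and write $\tilde f=\tilde w^{1/p}e(F)$. Then
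\begin{equation}\label{sep}
\delta=1-\E W+\E WN(\partial F)\geq k\hh/50+\E WN(\partial F).
\end{equation}
We claim that Proposition \ref{dich}(a) holds for $F$, and that $D:=D_k(F)=O(\delta)$.

Suppose first that $k>k_0$, for a large absolute constant $k_0$. Let $\ell:=\log\tilde w$. As $\tilde w\geq\kappa$, we have $|\ell|=O(|\sqrt{\tilde w}-1|)$ and $\ell=\tilde w-1+O((\sqrt{\tilde w}-1)^2)$. Hence $\int\ell^2$ and $\int\ell$ are $O(\hh)$. Therefore
$$W\geq1+\log W=1-O(k\hh)+Z,\qquad Z:=\frac1p\sum_\omega\Big(\ell(x_\omega)-\int\ell\Big),$$
and $\E Z^2=O(k^22^{-k}\hh)$ by pairwise independence. So \eqref{sep} becomes
\begin{equation}\label{sep2}
\delta\geq k\hh/50+(1-O(k\hh))D+\E ZN(\partial F).
\end{equation}
Since $N^2\leq2N$, Cauchy-Schwarz bounds the last term in size by $k\hh/100+O(k2^{-k}D)$. Together with \eqref{hsmall}, this gives $D\leq(1+O(k2^{-k}))\delta$. Thus $2^kD<\frac43k=\frac43m_{k-1}$, and Proposition \ref{dich} applies.

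Suppose that (b) holds. Lemma \ref{value} gives $\E ZN(\partial F_0)=0$, and $|N(\partial F)-N(\partial F_0)|\leq2\pi|\partial\phi|$. Hence
$$|\E ZN(\partial F)|=O(k\hh^{1/2}\|\phi\|_2)\leq k\hh/100+O(k\|\phi\|_2^2).$$
As $D$ is small, \eqref{sep2} now yields
$$\delta\geq D-O(k\|\phi\|_2^2)\geq(k+1)2^{-k},$$
contrary to hypothesis. This proves the claim for $k>k_0$.

For $k\leq k_0$ we simply use $W\geq\kappa^{k+1}$ in \eqref{sep}. This gives $D=O(\delta)$, and so $2^kD<m_k$ once $\delta_0$ is small enough. The claim follows.

\emph{Step 3: the correlation.} We now have $F=P+\phi$, with $\deg P<k$ and $\int N(\phi)=O(2^{-k}\delta)$. By Lemma \ref{raise}, $P$ is a polynomial on $H$ and
$$\operatorname{Re}\int f\,e(-P)=\int|\tilde f|-\int|\tilde f|N(\phi).$$
The first integral is at least $1+p^{-1}\int\log\tilde w=1-O(\hh/p)$. Where $|\tilde f|>4$ we have $|\tilde f|\leq4^{2-p}(\sqrt w-1)^2$. So the second integral is at most $4\int N(\phi)+O(\hh/p)$. Finally $\hh/p=O(2^{-k}\delta)$ by \eqref{hsmall}, and the theorem follows.
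\end{proof}

\begin{thebibliography}{99}

\bibitem{abramov} L.~M. Abramov, \emph{Metric automorphisms with quasi-discrete spectrum}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{26} (1962), 513--530.

\bibitem{akklr} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn, D. Ron, \emph{Testing Reed-Muller codes}, IEEE Trans. Inform. Theory \textbf{51} (2005), 4032--4039.

\bibitem{bao} Z. Bao, J. Bri\"et, D. Castro-Silva, P. van Dordrecht, J. Helsen, \emph{On Clifford hierarchy testing and near-extremizers of noncommutative uniformity norms}, arXiv:2605.26983.

\bibitem{btz} V. Bergelson, T. Tao, T. Ziegler, \emph{An inverse theorem for the uniformity seminorms associated with the action of $\mathbb F_p^\infty$}, Geom. Funct. Anal. \textbf{19} (2010), 1539--1596.

\bibitem{bkssz} A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan, D. Zuckerman, \emph{Optimal testing of Reed-Muller codes}, FOCS 2010; arXiv:0910.0641.

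\bibitem{blr} M. Blum, M. Luby, R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.

\bibitem{cs} P. Candela, B. Szegedy, \emph{Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, arXiv:1902.01098.

\bibitem{et} T. Eisner, T. Tao, \emph{Large values of the Gowers-Host-Kra seminorms}, J. Anal. Math. \textbf{117} (2012), 133--186; arXiv:1012.3509.

\bibitem{fournier} J.~J.~F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. \textbf{72} (1977), 383--397.

\bibitem{fr} N. Frantzikinakis, \emph{Uniformity in the polynomial Wiener-Wintner theorem}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1061--1071.

\bibitem{gowers} W.~T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

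\bibitem{gt} B. Green, T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{hk} B. Host, B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{jt} A. Jamneshan, A. Thom, \emph{Quadratic maps between non-abelian groups}, arXiv:2412.14908.

\bibitem{kr} V. Kova\v{c}, K.~M. Rogers, \emph{Estimates for $L^p$ variants of Gowers norms}, arXiv:2609.08916.

\bibitem{neuman} A.~M. Neuman, \emph{Functions of nearly maximal Gowers-Host-Kra norms on Euclidean spaces}, arXiv:1711.04900.

\end{thebibliography}

\end{document}
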